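\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\tP}{\tilde{\mathbb P}}
\newcommand{\tE}{\tilde{\mathbb E}}
\newcommand{\tV}{\tilde{\mathbb V}}
\newcommand{\I}{\mathbb I}

\begin{document}

\title{\Large Fluctuations of the IIIC for 2D Percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
{\footnotesize
{\bf Abstract:}
We study the volume, within distance $N$ of the origin, of the {\it inhomogeneous incipient infinite cluster} in two dimensions. For a local correlation length $\ell(r)=r^w$ with $w<1$, Chayes and Nolin proved a law of large numbers in $L^2$ and a variance bound that loses a small power of $N$. We treat every regular profile that percolates, including the marginal ones. We find the variance up to a factor $1+o(1)$ and prove a central limit theorem in total variation, with a rate. The almost sure behavior has two transitions inside the percolative regime. The strong law holds if and only if $\ell(r)=o(r/\log\log r)$, and the lower half of the law of the iterated logarithm breaks down at $\ell(r)\asymp r/(\log\log r)^{3/2}$.
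}
\end{quote}

\section{Introduction}

Chayes, Chayes and Durrett \cite{CCD} proposed to construct an incipient infinite cluster by letting the density of an independent percolation model decrease to $p_c$ with the distance $r$ from the origin, for instance as $p(r)=p_c+r^{-\lambda}$. Such a profile is conveniently described by its local correlation length $\ell(r)=\xi(p(r))$. When $\ell(r)=r^w$ with $w<1$ there is an infinite cluster, the {\it inhomogeneous incipient infinite cluster} (IIIC).

J\'arai \cite{Ja} later related the microscopic structure of this cluster to Kesten's incipient infinite cluster. Its volume $\Psi_N$ in the box of radius $N$ was studied by Chayes and Nolin \cite{CN}. With $\pi$ the critical one--arm probability, their main theorem gives
\begin{equation}\label{old}
\tE(\Psi_N)\asymp N^2\pi(N^w),\qquad \tV(\Psi_N)\le C_\epsilon N^{2\epsilon}N^{2+2w}\pi^2(N^w),
\end{equation}
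and hence a law of large numbers in $L^2$. They also showed that percolation persists well beyond the power laws, up to $\ell(r)\asymp r/\log\log r$. We know of no later improvement of Eq.(\ref{old}). More is known for homogeneous percolation. At fixed $p>p_c$ there are central \cite{CG} and local \cite{PP} limit theorems, and for $p\downarrow p_c$ there are variance bounds and a weak law \cite{BCKS2,BKN}.

The main result of this paper determines the fluctuations of $\Psi_N$. Under a mild regularity condition, it applies to every profile that has an infinite cluster. For $\ell(r)=r^w$ it gives
\[
\tV(\Psi_N)\sim J_N\asymp N^{2+2w}\pi^2(N^w),
\]
where $J_N$ is an explicit sum of homogeneous susceptibilities. It also gives a Gaussian approximation with error $O(N^{w-1})$, both in total variation and pointwise.

We then ask whether the law of large numbers holds almost surely throughout the percolative regime. It does not. Put $M=N/\ell(N)$, so that the box consists of about $M^2$ nearly independent cells. A dual circuit whose diameter is $t$ cells has probability about $e^{-ct}$ and removes $t^2$ cells from the cluster. Circuits with $t\asymp\log\log N$ therefore keep appearing as $N$ grows. They compete with the total volume when $M\asymp\log\log N$, and with the extreme Gaussian fluctuations when $M\asymp(\log\log N)^{3/2}$. We prove that these are the thresholds for the strong law and for the law of the iterated logarithm. A similar competition governs droplet formation in the Ising model \cite{BCK}.

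\section{Setup and Statement of Theorems}

\subsection{Setting}

We work with bond percolation on the square lattice or site percolation on the triangular lattice, the latter drawn on $\mathbb Z^2$ with one diagonal in each face. See \cite{Gr} for background. A {\it dual path} is a path of dual bonds crossing vacant bonds in the first case, and a path of vacant sites in the second. Distances and diameters refer to the sup norm $\|\cdot\|$. We write $S_n(z)$ for the ball of radius $n$ about $z$, $S_n=S_n(0)$, and $\leadsto$ for connection by an occupied path. Set
\[
R(z)=\sup\{\|y-z\|: z\leadsto y\},\qquad \pi(n)=\mathbb P_{p_c}(R(0)\ge n),
\]
with $\sup\varnothing=0$. For a random variable $X$, $\|X\|_k$ is its $L^k$ norm and $\bar X$ is $X$ minus its mean. We write $f\asymp g$ if $f/g$ is bounded away from $0$ and $\infty$, and $f\sim g$ if $f/g\to1$.

The first of the following bounds is classical (see \cite[Section 2]{CN}), and it implies the second:
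\begin{equation}\label{arm}
\pi(n')\ge c\Big(\frac n{n'}\Big)^{1/2}\pi(n)\quad(1\le n\le n'),\qquad
\sum_{y\in S_n}\pi(\|y\|)^j\le Cn^2\pi(n)^j\quad(j=1,2).
\end{equation}
In particular, $n\pi(n)$ is increasing up to a constant factor.

We often use the following {\it net property}. Let $B$ be a rectangle with sides at least $n\ge2$ that contains no dual path of diameter $\ge n/2$. Then all occupied paths in $B$ of diameter $\ge n$ are connected, within $B$, to each other and to all four sides. Indeed, each horizontal or vertical strip of width $n$ in $B$ is crossed lengthwise, and each such path traverses one of these strips.

\subsection{Correlation Lengths}

For $p>p_c$, let $\xi(p)$ be the inverse rate of exponential decay of dual connections, as in \cite{CN}, replaced by $1$ if it is smaller than $1$. It is comparable to Kesten's finite--size length \cite[Appendix]{CN}. The following estimates are therefore standard \cite{Ke,No}; see also \cite[Section 2]{BKN}. Uniformly in $p>p_c$,
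\begin{align}
&\mathbb P_p(R(0)\ge n)\asymp\pi(n\wedge\xi(p))\qquad(1\le n\le\infty),\label{kesten}\\
&\mathbb P_p(S_{n'}\text{ contains a dual path of diameter}\ge n)\le C(n'/n)^2e^{-cn/\xi(p)},\label{decay}\\
&\mathbb P_p(\text{a dual circuit in }S_{2n}\text{ surrounds }S_n)\ge c\,e^{-Cn/\xi(p)}.\label{ring}
\end{align}
Here $1\le n\le n'$, and $p\le3/4$ in the last line. We also need the homogeneous quantities
\[
P_\infty(p)=\mathbb P_p(0\leadsto\infty),\qquad
\chi(p)=\sum_y\mathrm{Cov}_p\big(\I_{\{0\leadsto\infty\}},\I_{\{y\leadsto\infty\}}\big).
\]

\subsection{Description of the Model}

A {\it profile} is a function $p(r)=p_c+\varepsilon(r)\le1$, with $\varepsilon>0$ nonincreasing and tending to $0$. Under $\tP$, the site $z$, or the bond with midpoint $z$, is occupied with probability $p(z):=p(\|z\|)$, independently of the others. We write $\tE$ and $\tV$ for mean and variance, and $\ell(r)=\xi(p(r))$. The profile is {\it regular} if, for some $D$,
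\begin{equation}\label{reg}
\ell(1)\le D,\qquad \ell(r')/r'\le D\,\ell(r)/r\quad(1\le r\le r').
\end{equation}
The main examples are $\ell(r)=r^w$ and $\ell(r)=r/[\kappa(\log\log r)^a]$ for large $r$, with $a,\kappa>0$. All of these can be continued to small $r$ with $D=1$. From now on $c$ and $C$ denote positive constants that depend only on $D$ and may change from line to line. How large $N$ must be may depend on the profile.

One refinement uses a further condition. We call the profile {\it smooth} if $\varepsilon(r')/\varepsilon(r)\to1$ whenever $r\to\infty$ and $r'/r\to1$.

Let $\Psi_N=\#\{z\in S_N:z\leadsto\infty\}$, and let $\Phi_N$ count the sites joined to the origin within $S_N$. Define
\[
I_N=\sum_{z\in S_N}P_\infty(p(z)),\qquad J_N=\sum_{z\in S_N}\chi(p(z)),\qquad \eta_N=\tP(\Psi_N=0),
\]
\[
M_N=N/\ell(N),\qquad s_N=\ell(N)^2\pi(\ell(N)),\qquad \sigma_N=M_Ns_N .
\]
The profile {\it percolates} if there is a.s.\ an infinite cluster, that is, if $\eta_N\to0$. Let $\varphi$ be the standard normal density.

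\begin{theorem}\label{main}
For every regular profile that percolates, $M_N\to\infty$ and the following hold as $N\to\infty$.
\begin{enumerate}[(i)]
\item $I_N\asymp N^2\pi(\ell(N))$ and $\tE(\Psi_N)=(1-\eta_N)I_N+O(\sigma_N)$.
\item $J_N\asymp\sigma_N^2$ and $\tV(\Psi_N)\sim J_N+\eta_NI_N^2$. In particular, $\Psi_N/I_N\to1$ in $L^2$.
\item There are numbers $m_N=I_N+O(\sigma_N)$ and $v_N\sim J_N$ such that
\begin{equation}\label{TV}
\sum_{k\in\mathbb Z}\Big|\tP(\Psi_N=k)-\frac1{\sqrt{v_N}}\,\varphi\Big(\frac{k-m_N}{\sqrt{v_N}}\Big)\Big|\le\frac C{M_N}+2\eta_N .
\end{equation}
\item If the profile is smooth, the errors $O(\sigma_N)$ in (i) and (iii) are $o(\sigma_N)$. Hence $(\Psi_N-I_N)/\sqrt{J_N}$ converges in law to a standard normal.
\end{enumerate}
Given $\{0\leadsto\infty\}$, the variable $\Phi_N$ has mean $I_N+O(\sigma_N)$ and variance $(1+o(1))J_N$, and it is asymptotically normal once standardized.
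\end{theorem}

\begin{remark}
If $\Psi_N=0$, a dual circuit surrounds $S_{N-1}$. Sorting by its size and using Eq.(\ref{decay}) gives
\begin{equation}\label{eta}
\eta_N\le C\sum_{j\ge0}\exp(-cM_{2^jN}).
\end{equation}
So $\eta_N\le Ce^{-cM_N}$ whenever $\liminf M_N/\log\log N$ exceeds a large constant. The terms involving $\eta_N$ can thus matter only at the very edge of the percolative regime.
\end{remark}

\begin{corollary}\label{cor}
Let $\ell(r)=r^w$ with $0<w<1$. Then
\[
\tE(\Psi_N)=I_N\big(1+O(N^{w-1})\big),\qquad \tV(\Psi_N)\sim J_N\asymp N^{2+2w}\pi^2(N^w),
\]
\[
\sup_{k\in\mathbb Z}\Big|\tV(\Psi_N)^{1/2}\,\tP(\Psi_N=k)-\varphi\Big(\frac{k-\tE(\Psi_N)}{\tV(\Psi_N)^{1/2}}\Big)\Big|=O(N^{w-1}).
\]
On the triangular lattice, (iv) applies to this profile, and also to $\varepsilon(r)=r^{-\lambda}\wedge\frac12$ for $0<\lambda<3/4$.
\end{corollary}

On the square lattice we have not verified that the profile $\ell(r)=r^w$ is smooth, so there the central limit theorem is centered at the mean rather than at $I_N$. The almost sure results are stated and proved in Section 4.

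\section{Proofs}

We begin with two consequences of the hypotheses. By Eqs.(\ref{arm}) and (\ref{reg}), $\pi(\ell(r))\le C(N/r)^{1/2}\pi(\ell(N))$ for $1\le r\le N$. With Eq.(\ref{kesten}) this gives $I_N\asymp M_N^2s_N$. Next, percolation forces
\begin{equation}\label{Mlow}
M_N\ge c\log\log N\quad\text{for all large }N.
\end{equation}
To see this we argue as in \cite[Section 4]{CN}. If Eq.(\ref{Mlow}) fails for a small enough $c$, then for arbitrarily large $N$ each annulus $S_{2r}\setminus S_r$ with $\sqrt N\le r\le N$ contains a dual circuit with probability at least $c(\log N)^{-1/2}$. By Borel--Cantelli, infinitely many disjoint dual circuits then surround the origin.

We now fix $N$ and drop it from $M$, $s$, $\sigma$. Let $L$ and $T$ be the powers of two with $\ell(N)/2<L\le\ell(N)$ and $N/4<TL\le N/2$. The letters $t,\tau$ denote powers of two in $[1,T]$. A {\it dyadic square} of side $n=2^i$ is a set $nx+\{0,\dots,n-1\}^2$ with $x\in\mathbb Z^2$. For $A\subset S_N$, put
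\[
\Psi^t(A)=\#\{z\in A:R(z)\ge tL\},
\]
and let $b=b(A)\le CM^2$ be the number of dyadic squares of side $L$ that meet $A$. The numbers in Theorem \ref{main} will be
\[
m_N=\tE\,\Psi^T(S_N),\qquad v_N=\tV(\Psi^T(S_N)).
\]

Let $H=\{\Psi_N>0\}$. Let $G_t$ be the event that $S_{2N}$ contains no dual path of diameter $\ge tL/2$. Then
\begin{equation}\label{Gt}
\tP(G_t^c)\le CM^2e^{-ct}.
\end{equation}
By the net property, $\Psi^t(A)=\Psi^T(A)$ on $G_t$, and on $G_t\cap H$ both count the sites of $A$ that are connected to infinity. Let $t_0$ be the least power of two exceeding $(\log M)^2$. For $t\ge t_0$, the quantity $e^{-ct}$ is smaller than any power of $1/M$.

The first lemma is an inhomogeneous version of the moment bounds of \cite{Ng,BCKS1}. It holds for all $N\ge4$.

\begin{lemma}\label{moments}
Let $Q$ be a dyadic square of side $n\le N/4$, and let $X_Q=\#\{z\in A\cap Q:n\le R(z)<2n\}$. For all real $k\ge1$,
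\[
\|X_Q\|_k\le Ck\,n\,(n\wedge L)\,\pi(n\wedge L)\,e^{-cn/(kL)}.
\]
\end{lemma}

\begin{proof}
We may assume that $Q$ meets $S_N$. Put $\rho=n+\max_Q\|z\|$, $u=n\wedge\ell(\rho)$ and $u_z=n\wedge\ell(\|z\|)\le u$. The density in $S_{\|z\|/2}(z)$ is at most $p(\|z\|/2)$, so Eqs.(\ref{kesten}) and (\ref{reg}) give $\tP(R(z)\ge d)\le C\pi(d\wedge u_z)$. Also $u/u_z\le C\rho/(1+\|z\|)$, so by Eq.(\ref{arm}),
\[
\mu:=\sum_{z\in Q}\pi(u_z)\le Cn^2\pi(u).
\]

Let $W_Q=\#\{z\in Q:R(z)\ge n\}$ and let $k\ge2$ be an integer. For $z_1,\dots,z_k\in Q$, set $d_i=\min_{j\ne i}\|z_i-z_j\|$. The boxes $S_{d_i/3}(z_i)$ with $d_i\ge3$ are disjoint. Hence
\[
\tE(W_Q^k)\le C^k\sum_{z_1,\dots,z_k\in Q}\ \prod_i\pi(d_i\wedge u_{z_i}).
\]
Whenever $d_i<u_{z_i}$, draw an arrow from $i$ to the smallest $j$ that attains $d_i$. Along a directed cycle all the $d_i$ are equal, so the tie--breaking rule leaves only cycles of length two. Deleting one arrow from each cycle produces a rooted forest, and each forest arises from at most $2^k$ arrow diagrams.

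Fix the diagram and sum over the positions, starting from the leaves. By Eq.(\ref{arm}), an arrow outside a cycle contributes at most $Cu^2\pi(u)$. An index without an arrow contributes $\mu$. A cycle contributes at most $C\sum_zu_z^2\pi(u_z)^2\le Cu^2\pi(u)\mu$. By Cayley's formula, the rooted forests on $k$ labels, with weight $\mu$ per root and $y$ per edge, have total weight $\mu(\mu+ky)^{k-1}$. Writing $x=n/u\ge1$, we obtain
\begin{equation}\label{W}
\|W_Q\|_k\le C(x^2+k)\,u^2\pi(u),
\end{equation}
and this extends to all real $k\ge1$.

If $X_Q\ne0$ and $n\ge2$, the net property applied to a box $S_{2n}(z)$ yields a dual path of diameter $\ge n/2$ within distance $2n$ of $Q$. The density there is at least $p(3\rho)$. Thus $\tP(X_Q\ne0)\le Ce^{-cx}$, a bound that is trivial when $x=1$. By Cauchy--Schwarz,
\[
\|X_Q\|_k\le C(x^2+k)u^2\pi(u)e^{-cx/k}\le Ck\,n\,u\pi(u)\,e^{-cx/(2k)}.
\]
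Since $u\le C(n\wedge L)$, the lemma follows.
\end{proof}

The next lemma is the main tool. Define
\[
\Lambda_t(\zeta)=\log\tE\exp\big(\zeta\,\bar\Psi^t(A)/s\big),\qquad \Lambda_{1/2}=0.
\]

\begin{lemma}\label{key}
There is $\delta=\delta(D)>0$ such that, for every $t$ and $A$, the function $\Lambda_t$ is analytic in the complex disc $|\zeta|\le\delta/t$ and satisfies there
\[
|\Lambda_t(\zeta)-\Lambda_{t/2}(\zeta)|\le Cb\,e^{-ct}.
\]
\end{lemma}

\begin{proof}
{\it Decomposition.} A dyadic square of side $\tau L$ that meets $A$ is said to have level $\tau$. For such a square put
\[
sY_Q=\begin{cases}\bar\Psi^1(A\cap Q)&\text{if }\tau=1,\\ \bar\Psi^\tau(A\cap Q)-\bar\Psi^{\tau/2}(A\cap Q)&\text{if }\tau\ge2.\end{cases}
\]
Then $\bar\Psi^t(A)/s$ is the sum of the $Y_Q$ of level at most $t$. Each $Y_Q$ depends only on the configuration in $Q^+$, the union of $Q$ and its eight neighbors. We claim that
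\begin{equation}\label{Y}
\|Y_Q\|_k\le Ck\tau e^{-c\tau/k}\qquad(k\ge1).
\end{equation}
For $\tau\ge2$ this is Lemma \ref{moments}. For $\tau=1$, write $\Psi^1(A\cap Q)$ as $\#\{z\in A\cap Q:R(z)\ge1\}$ minus the sum of $X_{Q'}$ over all dyadic $Q'\subset Q$ of side $n<L$. For each $n$, the $(L/n)^2$ variables $X_{Q'}$ split into $25$ families, each consisting of independent variables. By Lemma \ref{moments} and Bernstein's inequality, their centered sum has $L^k$ norm at most
\[
Ck(L/n)\,n^2\pi(n)\le Cks\,(n/L)^{1/2}.
\]
These bounds sum to at most $Cks$. The first term likewise contributes at most $CkL\le Cks$. This proves Eq.(\ref{Y}).

{\it A product bound.} Let $|\zeta|\le\delta/t$ and $f_Q=e^{\zeta Y_Q}-1$. Choose the exponents
\[
q_\tau=\frac{100}{\tau^{-1/2}+\tau/t},\qquad\text{so that}\quad\sum_{\tau\le t}\frac9{q_\tau}\le1\quad\text{and}\quad q_\tau\tau|\zeta|\le100\,\delta.
\]
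For small $\delta$, Eq.(\ref{Y}) gives $\|e^{|\zeta Y_Q|}\|_{2q_\tau}\le2$. Therefore, for some constant $c_1>0$,
\[
\|f_Q\|_{q_\tau}\le2|\zeta|\,\|Y_Q\|_{2q_\tau}\le\rho_Q:=\frac{C\delta}t\,\tau^{3/2}\exp\big(-c_1\sqrt\tau-c_1\tau^2/t\big).
\]
The squares of one level fall into nine classes, in each of which the sets $Q^+$ are disjoint. We use H\"older's inequality across classes and independence within each class. For every set $\mathcal P$ of squares this gives
\[
|\omega(\mathcal P)|\le\prod_{Q\in\mathcal P}\rho_Q,\qquad\text{where }\ \omega(\mathcal P):=\tE\prod_{Q\in\mathcal P}f_Q .
\]

{\it Cluster expansion.} Call $Q$ and $Q'$ adjacent if $Q^+$ meets $Q'^+$; this includes $Q=Q'$. A polymer is a nonempty connected set of squares. Two polymers are compatible if no square of one is adjacent to a square of the other. Expanding the product shows that $\Xi=\tE\prod_Q(1+f_Q)$ is the sum of $\prod\omega(\mathcal P)$ over all families of pairwise compatible polymers.

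Put $a_Q=c_1\tau^2/(4t)$ and $a(\mathcal P)=\sum_{Q\in\mathcal P}a_Q$. A square of level $\tau$ is adjacent to at most $C\tau^2$ squares of any given level. So for small $\delta$,
\[
\sum_{Q'\text{ adjacent to }Q}\rho_{Q'}e^{2a_{Q'}}\le C\delta\tau^2/t\le a_Q .
\]
It follows that
\begin{equation}\label{tree}
\sum_{\mathcal P\ni Q}|\omega(\mathcal P)|e^{a(\mathcal P)}\le\rho_Qe^{2a_Q}.
\end{equation}
Indeed, let $U_Q^j$ be the sum of $\prod_{Q'\in\mathcal P}\rho_{Q'}e^{a_{Q'}}$ over polymers with a spanning tree of depth at most $j$ rooted at $Q$. Then $U_Q^{j+1}\le\rho_Qe^{a_Q}\exp(\sum_{Q'}U_{Q'}^j)$, the sum being over adjacent squares. Induction gives $U^j_Q\le\rho_Qe^{2a_Q}$.

By the last two displays, the sum of $|\omega(\mathcal P')|e^{a(\mathcal P')}$ over all $\mathcal P'$ incompatible with $\mathcal P$ is at most $a(\mathcal P)$. Under this condition, the Koteck\'y--Preiss theorem \cite{KP} states that $\Xi\ne0$, and that removing the polymers incompatible with $\mathcal P$ changes $\log\Xi$ by at most $a(\mathcal P)$. In particular $|\partial\log\Xi/\partial\omega(\mathcal P)|\le e^{a(\mathcal P)}$.

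Multiply the weights of all polymers that contain a square of level $t$ by a parameter running from $0$ to $1$. The condition is preserved, and $\log\Xi$ moves from $\Lambda_{t/2}$ to $\Lambda_t$. By Eq.(\ref{tree}), the change is at most the sum of $\rho_Qe^{2a_Q}$ over the squares of level $t$. This is at most $Cbe^{-ct}$.
\end{proof}

Let $\mathcal C_k^t$ be the $k$th cumulant of $\Psi^t(A)$, $k\ge2$. By Cauchy's estimate, $|\mathcal C_k^t-\mathcal C_k^{t/2}|\le Cb\,k!\,(ts/\delta)^ke^{-ct}$. Summing over levels, and using Lemma \ref{moments} for the mean, we obtain
\begin{gather}
|\mathcal C_k^t|\le b\,(Cs)^k(k!)^2,\label{cum}\\
\Lambda_t(\zeta)=\frac{\mathcal C^t_2\zeta^2}{2s^2}+\frac{\mathcal C^t_3\zeta^3}{6s^3}+O(b|\zeta|^4)\qquad\text{for }|\zeta|\le\frac\delta{2t},\label{taylor}\\
0\le\tE\,\Psi^t(A)-\tE\,\Psi^T(A)\le Cbse^{-ct},\qquad|\mathcal C_2^t-\mathcal C_2^T|\le Cbs^2e^{-ct}.\label{trunc}
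\end{gather}

\begin{remark}\label{variants}
The two lemmas and Eqs.(\ref{cum})--(\ref{trunc}) hold, with the same proofs, in two further situations. The first is a constant density $p>p_c$, with constants independent of $p$. In the second, $N/2\le N'\le N$, $A\subset S_{N'}$, and $R(z)$ is defined using only paths in $S_{N'}$. The net property is then applied to $S_{2n}(z)\cap S_{N'}$, which has a side at distance $2n$ from $z$. In this second case we write $\Phi^t_{N'}(A)$ for the count, and $\Phi^t_{N'}=\Phi^t_{N'}(S_{N'})$.
\end{remark}

The comparison of the mean with $I_N$ is proved in the Appendix.

\begin{lemma}\label{center}
We have $\sum_{z\in S_N}|\tP(R(z)\ge TL)-P_\infty(p(z))|\le C\sigma$. If the profile is smooth, then $m_N-I_N=o(\sigma)$.
\end{lemma}

Lemma \ref{key} controls the characteristic function at low frequencies. For the other frequencies we condition on circuits to produce independent summands, as in \cite{BC}. Here we do so on all scales below $L$ at once.

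\begin{lemma}\label{fourier}
There is an event $G$ with $\tP(G^c)\le Ce^{-cM}$ such that, for $|\theta|\le4$,
\[
\big|\tE\big(e^{i\theta\Psi^T(S_N)}\I_G\big)\big|\le\exp\big(-cM\min\{|\theta s|^2,|\theta s|^{1/4}\}\big).
\]
\end{lemma}

\begin{proof}
Except with probability $Ce^{-cM}$, the rectangle $[-N,N]\times[N/2,3N/4]$ has an occupied left--right crossing. Condition on the lowest one, $\gamma$. The configuration above $\gamma$ keeps its original law.

For each scale $n=2^{-j}L\ge1$, choose $K_j=\lceil c_0M2^{j/2}\rceil$ integers $x$. If $c_0$ is small, we can arrange that the intervals $[x-6n,x+6n]$, over all scales, are disjoint and lie in $[-N/2,N/2]$. For each $x$, let $y$ be the greatest height of $\gamma$ over $[x-2n,x+2n]$, and set $z=(x,y+3n)$. Then $S_{2n}(z)$ lies above $\gamma$, while $S_{3n}(z)$ meets $\gamma$.

Let $\Gamma$ be the outermost occupied circuit in $S_{2n}(z)\setminus S_n(z)$ around $z$. Let $Z$ count the sites strictly inside $\Gamma$ that are connected to it, with $Z=0$ if there is no circuit. Write $s(n)=n^2\pi(n)$. Every site counted by $Z$ has $R\ge n$, so Eq.(\ref{W}) gives $\tE(Z^3\mid\gamma)\le Cs(n)^3$.

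With conditional probability at least $c$, the circuit $\Gamma$ exists and is joined to $\gamma$ by a path above $\gamma$ in $S_{6n}(z)$. To see this, resample the configuration on and below $\gamma$. By RSW and FKG, with probability at least $c$ there are occupied circuits in $S_{2n}(z)\setminus S_n(z)$ and in $S_{6n}(z)\setminus S_{3n}(z)$, together with an occupied path from $S_n(z)$ to the boundary of $S_{6n}(z)$. The second circuit meets $\gamma$. A path from $\Gamma$, stopped on reaching $\gamma$, uses no resampled variable.

Call $z$ {\it good} if this connection occurs and $\tE(Z^3\mid\gamma,\Gamma)\le C_0s(n)^3$. For large $C_0$, Markov's inequality shows that this still has conditional probability at least $c$. Given $\gamma$, these events are independent. Let $G$ be the event that $\gamma$ exists and that, for every $j$, at least $c'K_j$ centers of scale $2^{-j}L$ are good. For small $c'$,
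\[
\tP(G^c)\le Ce^{-cM}+\sum_je^{-cK_j}\le Ce^{-cM}.
\]

Now condition on everything except the interiors of the good circuits. This determines $G$, and the interiors are independent with their original laws. A site connected to a good circuit is connected to $\gamma$, so it has $R\ge TL$. The other sites inside such a circuit have $R\le4L<TL$. Hence $\Psi^T(S_N)$ is a constant plus the sum of the independent variables $Z$ at the good centers.

Consider one such $Z$, and let $Z'$ be the contribution of $S_{n/2}(z)$. Its conditional mean is at least $cs(n)$. It vanishes with probability at least $c$, by Eq.(\ref{ring}), or directly if $n=1$. So $Z'$ has variance at least $cs(n)^2$, and by FKG so does $Z$. Together with the third moment bound, Taylor's formula shows that the conditional characteristic function $\psi$ of $Z$ satisfies
\[
|\psi(\theta)|\le\exp(-c\theta^2s(n)^2)\qquad\text{if }|\theta|s(n)\le c_2,
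\]
for a small constant $c_2$. When $n=1$ this holds for all $|\theta|\le4$, because $Z$ then takes two consecutive values with probability at least $c$ each. These are obtained by occupying the whole interior, and by then vacating the site $z$ (or the four bonds at $z$).

Given $\theta$, use the first $j$ with $|\theta|s(2^{-j}L)\le c_2$, or the last $j$ if there is none. If $j=0$, the good centers of that scale give the bound $\exp(-cM|\theta s|^2)$. Otherwise $|\theta|s(2^{-j}L)\ge c$ and $|\theta|s\le C4^j$. They then give $\exp(-cK_j)\le\exp(-cM|\theta s|^{1/4})$.
\end{proof}

\noindent{\it Proof of Theorem \ref{main}.} The assertions about $m_N$ are contained in Lemma \ref{center}.

\smallskip
{\it Step 1: $v_N\asymp\sigma^2$.} The upper bound is Eq.(\ref{cum}). Let $Q\subset S_N\setminus S_{N/2}$ be a dyadic square of side $L$. Then $\Psi^T(Q)$ has mean at least $cs$ by Eq.(\ref{kesten}), and it vanishes with probability at least $c$ by Eq.(\ref{ring}). So its variance is at least $cs^2$. There are at least $cM^2$ such squares, and all covariances are nonnegative by FKG.

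\smallskip
{\it Step 2: $v_N\sim J_N$.} Define $\chi_n(p)$ like $\chi(p)$, with $\{R(y)\ge n\}$ in place of $\{y\leadsto\infty\}$. For fixed $p$ the covariances decay exponentially, uniformly in $n$, so $\chi_n(p)\to\chi(p)$. Moreover $\chi_n(p)$ is the limiting variance per site of the homogeneous count. By Remark \ref{variants}, for $n$ a power of two larger than $\xi/2$, where $\xi=\xi(p)$,
\begin{equation}\label{chi}
\chi(p)\le C\xi^2\pi(\xi)^2,\qquad|\chi_n(p)-\chi(p)|\le C\xi^2\pi(\xi)^2e^{-cn/\xi}.
\end{equation}
In particular $\chi(p(z))\le C\sigma^2/N^2$ on $S_N$.

Fix $t$ and $\epsilon>0$, and put $n=tL$ and $A=S_N\setminus S_{\epsilon N}$. By Eqs.(\ref{cum}), (\ref{trunc}) and (\ref{chi}), for large $N$,
\[
|v_N-\tV(\Psi^t(A))|+\Big|J_N-\sum_{z\in A}\chi_n(p(z))\Big|\le C(\epsilon+e^{-ct})\sigma^2 .
\]
Write $\chi_n=f_1-f_2$, where
\[
f_1(p)=\sum_{y\in S_{2n}}\mathbb P_p(R(0)\ge n,\,R(y)\ge n),\qquad f_2(p)=|S_{2n}|\,\mathbb P_p(R(0)\ge n)^2.
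\]
Both are nondecreasing. By Eqs.(\ref{arm}) and (\ref{kesten}), both are at most $C_{t,\epsilon}\,\sigma^2/N^2$ for $p\le p(\epsilon N/2)$.

For $z\in A$, consider the sum over all $y$ of the $\tP$--covariances of $\{R(z)\ge n\}$ and $\{R(y)\ge n\}$. By monotonicity in the densities, it differs from $\chi_n(p(z))$ by at most the increment of $f_1+f_2$ between $p(\|z\|+3n)$ and $p(\|z\|-3n)$. These increments telescope in $\|z\|$, so their sum over $A$ is at most $C_{t,\epsilon}\,Nn\,\sigma^2/N^2=o(\sigma^2)$. Restricting $y$ to $A$ affects only $O(Nn)$ sites $z$ and costs the same amount. Letting $N\to\infty$, and then $t\to\infty$ and $\epsilon\to0$, gives $v_N\sim J_N$.

\smallskip
{\it Step 3: the moments of $\Psi_N$.} Let $U=\bar\Psi^T(S_N)$. By Eq.(\ref{cum}), $\|U\|_4\le C\sigma$. We have $0\le\Psi_N\le(m_N+U)\I_H$, with equality on the right on $G_T$. Also $\|U\I_{H^c}\|_2\le C\sigma\eta_N^{1/4}$. Hence
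\[
\|\Psi_N-m_N\I_H-U\|_2=o(\sigma).
\]
The covariance of $U$ and $m_N\I_H$ has absolute value
\[
m_N|\tE(U\I_{H^c})|\le Cm_N\sigma\eta_N^{3/4}=o(\sigma^2+\eta_Nm_N^2).
\]
This proves (i), (ii) and the refinement of (i) in (iv).

\smallskip
{\it Step 4: the Gaussian approximation.} Put $x=\theta\sqrt{v_N}$. For $|\theta s|\le M^{-1/3}$, apply Eq.(\ref{taylor}) with $t=t_0$ and $\zeta=i\theta s$. With Eqs.(\ref{Gt}), (\ref{cum}) and (\ref{trunc}), this gives a real number $\beta=O(1/M)$ such that
\[
\tE(e^{i\theta U}\I_G)=e^{-x^2/2}\big(1+\beta(ix)^3\big)+O\big(M^{-2}e^{-x^2/4}+M^{-10}\big).
\]
By Lemma \ref{fourier}, the integral of $|\tE(e^{i\theta U}\I_G)|$ over the remaining $|\theta|\le4$ is at most $Cs^{-1}\exp(-cM^{1/3})$. Set $y_k=(k-m_N)/\sqrt{v_N}$. Fourier inversion on $\mathbb Z$ yields, uniformly in $k$,
\begin{equation}\label{LLT}
\sqrt{v_N}\;\tP(\{\Psi^T(S_N)=k\}\cap G)=\varphi(y_k)\big(1+\beta(y_k^3-3y_k)\big)+O(M^{-2}).
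\end{equation}
Sum over $|y_k|\le M$, and use Chebyshev's inequality for the other $k$. This bounds the sum in Eq.(\ref{TV}), with $\Psi^T(S_N)$ in place of $\Psi_N$, by $C/M$. The two variables differ with probability at most $\eta_N+Ce^{-cM}$. This proves (iii), and with it (iv).

\smallskip
{\it Step 5: the variable $\Phi_N$.} Let $N/2\le N'\le N$. The net property in $S_{N'}$ shows that $\Phi_{N'}=\Phi^t_{N'}$ on $G_t\cap\{0\leadsto\infty\}$. With $B=S_{N'}\setminus S_{N'-tL}$ we have
\begin{equation}\label{bdry}
\Delta^t_{N'}:=\Psi^t(S_{N'})-\Phi^t_{N'}=\Psi^t(B)-\Phi^t_{N'}(B)\ge0,\qquad b(B)\le CtM.
\end{equation}
On the layer at distance between $\tau L$ and $2\tau L$ from the boundary of $S_{N'}$, with $\tau<t$, we have $\Psi^t\le\Psi^\tau=\Phi^\tau_{N'}$. By Eq.(\ref{trunc}), this layer contributes at most $C\tau Mse^{-c\tau}$ to the mean of $\Delta^t_{N'}$. The outermost layer, of width $L$, contributes at most $CMs$ by Eq.(\ref{kesten}). Using also Eq.(\ref{cum}), we get
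\begin{equation}\label{Delta}
\tE(\Delta^t_{N'})\le C\sigma,\qquad\tV(\Delta^t_{N'})\le Ct\sigma^2/M.
\end{equation}

Take $t=t_0$ and $N'=N$, and let $U'=\bar\Psi^{t_0}(S_N\setminus S_{2t_0L})$. On $\{0\leadsto\infty\}$, an event of positive probability, $\Phi_N$ equals $\tE(\Phi_N^{t_0})+U'$ up to an error that is $o(\sigma)$ in $L^2$. Here $\tE(\Phi_N^{t_0})=I_N+O(\sigma)$. By Eq.(\ref{cum}) and Step 2, $U'/\sqrt{J_N}$ has bounded fourth moment and converges in law to a standard normal. It is also eventually independent of any fixed cylinder event. Approximating $\{0\leadsto\infty\}$ by cylinder events shows that the convergence in law persists under the conditioning. The fourth moment bound then gives convergence of the conditional mean and variance.
\qed

\medskip
\noindent{\it Proof of Corollary \ref{cor}.} Here $M=N^{1-w}$. By Eq.(\ref{eta}), the events $G^c$ and $\{\Psi_N\ne\Psi^T(S_N)\}$ have probability smaller than any power of $1/N$. The displayed claims therefore follow from Theorem \ref{main} and Eq.(\ref{LLT}).

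Let $\pi_4(n)$ be the critical probability of four alternating arms to distance $n$. On the triangular lattice, the proof of \cite[Theorem 1.1]{DC} establishes the following. For each $\epsilon>0$ there are $a,a'>0$ such that $|\xi(p)/(an)-1|\le\epsilon$ for $p$ near $p_c$, where $n$ solves $(p-p_c)n^2\pi_4(n)=a'$ up to rounding. By \cite[Proposition 4.9]{GPS}, $\pi_4$ is regularly varying with index $-5/4$. Hence $\xi$ is regularly varying in $p-p_c$, with index $-4/3$. For both profiles, then, $\varepsilon$ is regularly varying and $\ell$ is regularly varying with index less than $1$. So they are smooth and regular, and they percolate by Eq.(\ref{eta}).
\qed

\section{Two Sharp Transitions}

Put $h_N=\log\log N$ and $\Sigma_N=\sqrt{2J_Nh_N}$.

\begin{theorem}\label{as}
For every regular profile that percolates, the following hold almost surely as $N\to\infty$.
\begin{enumerate}[(i)]
\item $\limsup\,(\Psi_N-I_N)/\Sigma_N=1$.
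\item $c\le\limsup\,(I_N-\Psi_N)/(\Sigma_N+s_Nh_N^2)\le C$.
\item If $M_N/h_N\to\infty$, then $\Psi_N/I_N\to1$. Otherwise,
\[
\liminf\Psi_N/I_N<1=\limsup\Psi_N/I_N .
\]
\item Let $\kappa_*=\liminf M_N/h_N^{3/2}$. If $\kappa_*\ge C$, then $\limsup\,(I_N-\Psi_N)/\Sigma_N=1$. In all cases this upper limit is at least $c/\kappa_*$. It thus exceeds $1$ if $\kappa_*$ is small, and is infinite if $\kappa_*=0$.
\end{enumerate}
On $\{0\leadsto\infty\}$, the same statements hold for $\Phi_N$.
\end{theorem}

\begin{remark}
For $\ell(r)=r^w$ we obtain the strong law and the full law of the iterated logarithm. For the marginal profiles $\ell(r)=r/(\kappa\log\log r)$ of \cite{CN}, the strong law fails at every percolating $\kappa$, and (ii) gives $1-\liminf\Psi_N/I_N\asymp\kappa^{-2}$. In (iv) we determine the order of the threshold but not its constant.
\end{remark}

\begin{proof}
We work along $N=N_k=\lfloor\vartheta^k\rfloor$, so that $e^{-h}$ is of order $1/k$. Recall that $h\le CM$ by Eq.(\ref{Mlow}), that $\sigma=o(\Sigma_N)$, and that a.s.\ $H$ holds for all large $N$. Lemma \ref{center} and Eq.(\ref{trunc}) give
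\begin{equation}\label{meann}
|\tE\,\Psi^t(S_n)-I_n|\le C\sigma\qquad(n\le N,\ t\ge t_0).
\end{equation}

{\it Upper bounds on the deviations.} Take $\vartheta\in(1,3/2]$, $\epsilon>0$ and $A=S_N$. For real $\zeta$ we have the maximal inequality
\begin{equation}\label{max}
\tP\Big(\max_{n\le N}\zeta\bar\Psi^t(S_n)/s\ge\Lambda_t(\zeta)+(1+\epsilon)h\Big)\le e^{-(1+\epsilon)h},
\end{equation}
which is of the type found in \cite{NW}. To prove it, let $V_n=\exp(\zeta\bar\Psi^t(S_n)/s)$ and $B_n=\{\max_{j\le n}V_j\ge y\}$. The variables $V_n\I_{B_n}$ and $V_{n+1}/V_n$ are monotone in the same direction, and the second has mean at least $1$ by Jensen's inequality. So FKG gives
\[
\tE(V_{n+1}\I_{B_{n+1}})\ge\tE(V_n\I_{B_n})+y\,\tP(B_{n+1}\setminus B_n).
\]
Iterating yields $y\,\tP(B_N)\le\tE(V_N)$, which is Eq.(\ref{max}). The right side of Eq.(\ref{max}) is summable in $k$.

Let $\zeta_0=s\sqrt{2h/J_N}\asymp\sqrt h/M$. If $t\ge t_0$ and $\zeta_0\le\delta/(2t)$, then Eq.(\ref{taylor}) gives $\Lambda_t(\pm\zeta_0)\sim h$. For any such choice of $t=t(k)$, Eqs.(\ref{meann}) and (\ref{max}) show that, a.s.\ for large $k$,
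\begin{equation}\label{LILup}
\max_{n\le N}|\Psi^t(S_n)-I_n|\le(1+\epsilon)\Sigma_N .
\end{equation}
The choice $t=t_0$ is always allowed, and $\Psi_n\le\Psi^{t_0}(S_n)$. For $N_{k-1}\le n\le N$, Eq.(\ref{chi}) gives $\Sigma_N/\Sigma_n\le1+C(\vartheta-1)+o(1)$. Letting $\epsilon\to0$ and $\vartheta\to1$ proves the upper bound in (i).

For downward deviations we must truncate at a higher level. Let $t_1$ be the least power of two above $C_1h+t_0$. If $t_1>T$, then $M\le Ch$, and trivially $I_n-\Psi_n\le I_N\le Csh^2$. Consider the other $k$. If $C_1$ is large, Eq.(\ref{Gt}) gives $\tP(G_{t_1}^c)\le e^{-2h}$. So a.s., for large such $k$, we have $\Psi_n=\Psi^{t_1}(S_n)$ for all $n\le N$. Apply Eq.(\ref{max}) with $\zeta=-\min\{\zeta_0,\delta/(2t_1)\}$, for which $\Lambda_{t_1}(\zeta)\le Ch$. We get
\[
\max_{n\le N}(I_n-\Psi_n)\le C\sigma+Chs/|\zeta|\le C(\Sigma_N+sht_1)\le C(\Sigma_N+sh^2).
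\]
This is the upper bound in (ii). If $\kappa_*$ is large enough, then eventually $t_1\le T$ and $\zeta_0\le\delta/(2t_1)$. In that case Eq.(\ref{LILup}) applies with $t=t_1$, which is the upper bound in (iv).

\smallskip
{\it Lower bounds on the deviations.} We use the following form of Borel--Cantelli. Suppose that the events $E_k$ are independent, that $\sum\tP(E_k)=\infty$, and that $\tP(E_k')\to1$. Suppose also that $E_k$ and $E_k'$ are both increasing or both decreasing. Then a.s.\ $E_k\cap E_k'$ occurs infinitely often. Indeed, $\tP(E_k\cap E'_k)\sim\tP(E_k)$ by FKG, and two distinct such events occur together with probability at most $\tP(E_j)\tP(E_k)$. So the second moment criterion of \cite{KS} applies.

Now let $\vartheta$ be a large integer, and let $\mathcal K$ be any set of indices with $\sum_{k\in\mathcal K}1/k=\infty$.

First take $A=S_N\setminus S_{3N/\vartheta}$. For large $k$ the variables $\Psi^{t_0}(A)$ are independent, and their variances satisfy $V\ge(1-C/\vartheta)J_N$. By Eq.(\ref{taylor}), for every real $y$,
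\[
h^{-1}\log\tE\exp\big(y\sqrt{h/V}\,\bar\Psi^{t_0}(A)\big)\to y^2/2 .
\]
By the G\"artner--Ellis theorem, the event $E_k=\{\pm\bar\Psi^{t_0}(A)\ge(1-\epsilon)\sqrt{2hV}\}$ has probability at least $e^{-h}$ for large $k$. Let
\[
E_k'=\{\pm\bar\Psi^{t_0}(S_N\setminus A)\ge-h^{1/4}\sigma\},
\]
intersected with $G_{t_0}$ in the case of the plus sign. Then $\tP(E'_k)\to1$. Recall that $\Psi_N\le\Psi^{t_0}(S_N)$, with equality on $G_{t_0}\cap H$. We conclude that, for each sign, a.s.
\begin{equation}\label{gauss}
\pm(\Psi_N-I_N)\ge(1-2\epsilon-C/\vartheta)\Sigma_N\quad\text{for infinitely many }k\in\mathcal K .
\end{equation}
This completes (i) and the first assertion of (iv).

Next, let $B$ be the box of radius $\lfloor c_3hL\rfloor$ centered at $(\lfloor N/2\rfloor,0)$. If $c_3$ is small, the concentric box of twice the radius lies in $S_N\setminus S_{N/4}$. Let $E_k$ be the event that a dual circuit in the larger box surrounds $B$. These events are independent, and for small $c_3$ Eq.(\ref{ring}) gives $\tP(E_k)\ge e^{-h}$. On $E_k$ we have $\Psi_N\le\Psi^{t_0}(S_N\setminus B)$. By Eq.(\ref{kesten}), $\tE\,\Psi^{t_0}(B)\ge csh^2$. Taking $E_k'=\{\bar\Psi^{t_0}(S_N\setminus B)\le h^{1/4}\sigma\}$, we find that a.s.
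\begin{equation}\label{drop}
I_N-\Psi_N\ge csh^2-Ch^{1/4}\sigma\quad\text{for infinitely many }k\in\mathcal K .
\end{equation}

Either $\{k:\Sigma_N\ge sh^2\}$ or its complement can serve as $\mathcal K$. The lower bound in (ii) follows from Eq.(\ref{gauss}) in the first case and from Eq.(\ref{drop}) in the second.

Since $\Sigma_N=o(I_N)$ and $sh^2/I_N\asymp(h/M)^2$, parts (i) and (ii) give $\limsup\Psi_N/I_N=1$ and the first assertion of (iii). For the remaining assertions, let $a\in\{1,3/2\}$ and suppose that $M_n\le Kh_n^a$ for arbitrarily large $n$. By regularity, $M_N\le CKh_N^a$ for all $N\in[\sqrt n,n]$. So $\{k:M\le CKh^a\}$ can serve as $\mathcal K$. If $a=1$, the right side of Eq.(\ref{drop}) is then eventually at least $cK^{-2}I_N$, which completes (iii). If $a=3/2$, it is eventually at least $cK^{-1}\Sigma_N$, which completes (iv).

\smallskip
{\it The variable $\Phi_N$.} On $\{0\leadsto\infty\}$ we have $\Phi_N\le\Psi_N$, so only the bounds on $\Phi_N$ from below need proof. For Eq.(\ref{gauss}) with the plus sign, repeat the argument with $\Phi_N^{t_0}$ in place of $\Psi^{t_0}$. This is allowed by Remark \ref{variants} and Eq.(\ref{Delta}).

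It remains to bound the downward deviations when $t_1\le T$. Since $\Phi_n$ is nondecreasing and $I_{n+L}-I_n\le C\sigma$ for $n\in[N/2,N]$, it suffices to treat the $O(M)$ multiples $n$ of $L$ in this interval. For these, $\Phi_n=\Phi_n^{t_1}$ on $G_{t_1}$, and $\tE(\Phi_n^{t_1})=I_n+O(\sigma)$.

If $M\le h^{10}$, replace Eq.(\ref{max}) by the exponential Chebyshev inequality for each $\Phi_n^{t_1}$, with the same $\zeta$. Their variances are at most $(1+o(1))J_N$ by Eqs.(\ref{trunc}), (\ref{Delta}) and FKG. The union bound costs a factor $Ch^{10}$, which does not affect summability.

If $M>h^{10}$, then $t_1\le CM^{1/10}$. Apply Eq.(\ref{taylor}) with $\zeta=\pm M^{-1/2}$ to the two boundary counts in Eq.(\ref{bdry}). This gives
\[
\tP\big(\bar\Delta^{t_1}_n\ge2\sigma\text{ for some such }n\big)\le CM\exp(Ct_1-\sqrt M)\le e^{-2h}.
\]
So eventually $\Phi_n\ge\Psi_n-C\sigma$, and the bounds for $\Psi_n$ carry over.
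\end{proof}

\section{Appendix}

This appendix proves Lemma \ref{center} by counting pivotal sites or bonds. As before, $\pi_4$ is the critical alternating four--arm probability, set equal to $1$ at small distances. We use the following results of Kesten \cite{Ke}; see \cite[Propositions 16, 17, 34 and Theorem 27]{No} and \cite[Section 2.2]{BKN}.

Consider a product measure with all densities in $[p_c,p]$, and let $1\le n\le n'\le\xi(p)$. The annulus $S_{n'}\setminus S_n$ is crossed by an occupied arm with probability at most $C\pi(n')/\pi(n)$, and by four alternating arms with probability at most $C\pi_4(n')/\pi_4(n)$. Moreover $\pi_4(n)\le C\pi_4(2n)$, and
\begin{equation}\label{piv}
\sum_{y\in S_{\xi(p)}}\pi_4(\|y\|)\le\frac C{p-p_c}.
\end{equation}

\noindent{\it Proof of Lemma \ref{center}.} For powers of two $r$ with $8\le r\le N$, let $A_r=\{z\in S_N:r\le\|z\|<2r\}$, $u=\ell(r/2)$ and $\varepsilon=\varepsilon(r/2)$. The sites in no $A_r$ contribute $O(1)$. Note that $\sigma_r\le C(r/N)\sigma_N$.

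\smallskip
{\it Localization.} For $z\in A_r$, let $\hat{\mathbb P}_z$ be the product measure that agrees with $\tP$ in $S_{r/4}(z)$ and has density $p(z)$ elsewhere. Let $F_z=\{z\leadsto\infty\}$. Then
\[
|\tP(R(z)\ge TL)-\hat{\mathbb P}_z(F_z)|\le\tP(r/4\le R(z)<TL)+\hat{\mathbb P}_z(r/4\le R(z)<\infty).
\]
Sum over $z$ and $r$. For the first terms, sort by the dyadic range $[n,2n)$ of $R(z)$ and apply Lemma \ref{moments} with $8n$ in place of $N$. The second term is at most $C\pi(u)e^{-cM_r}$, by FKG and Eq.(\ref{decay}), since a dual circuit of diameter $\ge r/4$ must surround $z$. The total is at most $C\sum_n\sigma_ne^{-cM_n}$, summed over powers of two $n\le N$, and this is $o(\sigma_N)$.

It is therefore enough to study $d(z)=\hat{\mathbb P}_z(F_z)-P_\infty(p(z))$. We show that $\sum_{A_r}|d(z)|\le C\sigma_r$, and that for smooth profiles $\sum_{A_r}d(z)=o(\sigma_r)$ as $r\to\infty$.

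\smallskip
{\it Derivatives.} Let $\partial_y$ denote the derivative with respect to the density at $z+y$, and put $g(y)=\pi_4(\|y\|\wedge u)e^{-c\|y\|/u}$ with $c$ small. We claim that for every product measure $\mathbb P$ with densities in $[p(3r),p(r/2)]$,
\begin{equation}\label{deriv}
\partial_y\mathbb P(F_z)\le C\pi(u)g(y),\qquad
|\partial_y\partial_{y'}\mathbb P(F_z)|\le C\pi(u)g(y)\big[g(y')+g(y-y')\big].
\end{equation}
We prove the second bound; the first follows by omitting $y'$. Since $g$ decreases with the norm, we may assume $\|y'\|\le\|y\|$. The derivative is at most the probability that each of $z+y$ and $z+y'$ is pivotal for some state of the other. On that event the following occur, in disjoint regions.
\begin{enumerate}[(a)]
\item There are four alternating arms from $z+y'$ to distance $\frac1{100}(\|y'\|\wedge\|y-y'\|\wedge u)$.
\item There are four alternating arms from $z+y$ to distance $\frac1{100}(\|y\|\wedge u)$, omitting the radii within a factor $2$ of $\|y-y'\|$.
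\item There is an occupied arm from $z$ to distance $u$, omitting the radii within a factor $2$ of $\|y\|$ or $\|y'\|$.
\item If $\|y\|>100u$, a dual path crosses the annulus about $z+y$ with radii $\frac j{10}\|y\|$ and $\frac{j+1}{10}\|y\|$. Here $j\in\{1,3\}$ is chosen to avoid the region in (a).
\end{enumerate}
Multiplying the probabilities gives Eq.(\ref{deriv}). By Eq.(\ref{piv}),
\begin{equation}\label{gsum}
\sum_yg(y)\le\frac C\varepsilon,\qquad\sum_{\|y\|\ge Ku}(1+\|y\|)g(y)\le Ce^{-cK}\frac u\varepsilon\quad(K\ge0).
\end{equation}

\smallskip
{\it First order.} From now on $\|y\|\le r/4$. Put $\nabla_y(z)=p(z+y)-p(z)$. Since the profile is monotone, telescoping gives
\begin{equation}\label{tele}
\sum_{z\in A_r}|\nabla_y(z)|\le Cr(1+\|y\|)\varepsilon .
\end{equation}
By Eq.(\ref{deriv}), $|d(z)|\le C\pi(u)\sum_yg(y)|\nabla_y(z)|$. Hence $\sum_{A_r}|d(z)|\le Cru\pi(u)\le C\sigma_r$.

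\smallskip
{\it Second order.} Suppose that the profile is smooth. Let $\mathrm{osc}(y)$ be the largest oscillation of $p$ over a subinterval of $[r/2,3r]$ of length $\|y\|$. It is always at most $\varepsilon$, and for each fixed $K$ it is $o(\varepsilon)$ uniformly in $\|y\|\le Ku$. So Eq.(\ref{gsum}) gives
\[
\mathcal E:=r\pi(u)\sum_y(1+\|y\|)\,g(y)\,\mathrm{osc}(y)=o(\sigma_r).
\]
Let $k_y(q)$ be the value of $\partial_y\mathbb P(F_z)$ at constant density $q$. By symmetry $k_y=k_{-y}$; let $K_y=K_{-y}$ be a primitive. By Eqs.(\ref{deriv}) and (\ref{gsum}), $k_y$ is Lipschitz on $[p(3r),p(r/2)]$ with constant $C\pi(u)g(y)/\varepsilon$. (Change the densities in a finite box first, then pass to the limit using Eq.(\ref{decay}).) We apply Taylor's formula to $d(z)$ and to $K_y$, using $2|\nabla_y\nabla_{y'}|\le\nabla_y^2+\nabla_{y'}^2$. This gives
\[
d(z)=\sum_y\big[K_y(p(z+y))-K_y(p(z))\big]+O\Big(\frac{\pi(u)}\varepsilon\sum_yg(y)\nabla_y(z)^2\Big).
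\]
By Eq.(\ref{tele}), the error terms sum over $A_r$ to $O(\mathcal E)$.

In the bond model, round $y$ towards $0$ to an integer vector in the expression $p(z+y)$. By telescoping, the total cost is $O(r\pi(u))=o(\sigma_r)$. Now let $f(z)=K_y(p(z+y))-K_y(p(z))$. The terms $y$ and $-y$ together contribute
\[
\sum_{z\in A_r}\big[f(z)-f(z-y)\big].
\]
All but $Cr\|y\|$ values of $f$ cancel, and each remaining one is at most $C\pi(u)g(y)\,\mathrm{osc}(y)$ in absolute value. Summing over $y$ gives $O(\mathcal E)$ again. Hence $\sum_{A_r}d(z)=o(\sigma_r)$.
\qed

\end{document}
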